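\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ao}{A^{\circ}}

\begin{document}

\title[Morse index of closed CMC hypersurfaces]
{The Morse index of closed constant mean curvature hypersurfaces in $\mathbb{R}^{n+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed immersed hypersurface of constant mean curvature
in $\R^{n+1}$ is a round sphere or has Morse index at least $n+3$.
No assumption is made on its topology. In particular, there is no closed
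surface of constant mean curvature in $\R^3$ of index two, three or four.
If the symmetry group acts irreducibly on $\R^{n+1}$, the bound improves
to $2n+4$. We also show that, on these hypersurfaces, Reilly's upper bound
for the first eigenvalue of the Laplacian holds for the first $n+1$
positive eigenvalues.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $\Sigma$ be a closed connected manifold of dimension $n\ge2$. We study
immersions $x:\Sigma\to\R^{n+1}$ that satisfy
\begin{equation}\label{cmc}
 \Delta x=-nH\nu,\qquad H>0\ \text{constant}.
\end{equation}
Here $\Delta$ is the Laplacian of the induced metric and $\nu$ is a unit
normal. Since $\R^{n+1}$ contains no closed minimal hypersurface, every
closed hypersurface of constant mean curvature has this form.
Solutions of \eqref{cmc} are the critical points of area among immersions
that enclose a given algebraic volume. Their second variation is
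$$
 Q(f)=\int_\Sigma\left(|\nabla f|^2-|A|^2f^2\right)=-\int_\Sigma fLf,
 \qquad L=\Delta+|A|^2,
$$
where $A=d\nu$ is the shape operator. The Morse index $\ind(\Sigma)$ is the
number of negative eigenvalues of $-L$, counted with multiplicity.
The weak index $\ind_w(\Sigma)$ is the index of $Q$ on functions of mean
zero. These functions form a hyperplane, so
\begin{equation}\label{weak}
 \ind(\Sigma)-1\le\ind_w(\Sigma)\le\ind(\Sigma).
\end{equation}
A round sphere has index one and weak index zero.

Hopf \cite{Hopf} showed that an immersed two-sphere of constant mean
curvature in $\R^3$ is round, and Alexandrov \cite{Alex} reached the same
conclusion for embedded hypersurfaces. Without such assumptions there are
many other solutions. Hsiang \cite{Hsiang} found non-round immersed spheres
in dimensions $n\ge3$, and Wente \cite{Wente} found tori in $\R^3$.
Kapouleas \cite{Kap91,Kap95} constructed surfaces of every higher genus.
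Breiner and Kapouleas \cite{BK21} extended the gluing construction to
higher dimensions.

Barbosa and do Carmo \cite{BdC84} proved that round spheres are the only
solutions of weak index zero. This leaves the question of how unstable the
other solutions have to be. For tori in $\R^3$, lower bounds were obtained
by Rossman \cite{Ross01,Ross02} and by Lima, de Sousa Neto, and Rossman
\cite{LSR01}. Their arguments rely on the explicit description of these
tori. For a surface of genus $g$, Cavalcante and de Oliveira \cite{CdO20}
used harmonic vector fields to prove
$$
 3\ind_w(\Sigma)\ge g.
$$
This estimate allows weak index one in genus two and three. Moreover,
arguments based on harmonic one-forms give no information when the first
Betti number vanishes, as it does for Hsiang's examples.

Gaps above the lowest index are familiar in the round sphere. Urbano
\cite{Urb90} proved that a closed orientable minimal surface in
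$\mathbb S^3$ which is not totally geodesic has index at least five, and
Carlotto \cite{Car26} recently excluded embedded minimal surfaces of index
six. Al\'{\i}as, Brasil, and Perdomo \cite{ABP07} considered non-umbilical
hypersurfaces of constant mean curvature in $\mathbb S^{n+1}$. They showed
that the weak index is at least $n+2$ if the scalar curvature is constant.

We obtain a gap of this kind in Euclidean space, in every dimension and
for every topological type.

\begin{theorem}\label{main}
Let $x:\Sigma\to\R^{n+1}$ be a closed connected immersed hypersurface of
constant mean curvature which is not a round sphere. Then
\begin{equation}\label{gap}
 \ind(\Sigma)\ge n+3,\qquad \ind_w(\Sigma)\ge n+2.
\end{equation}
Moreover, the eigenvalues $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ of
$-\Delta$ satisfy
\begin{equation}\label{lap}
 \lambda_{n+1}<nH^2.
\end{equation}
\end{theorem}

For $n=2$, the bound \eqref{gap} improves the estimate of \cite{CdO20} in
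every genus from two to nine. Reilly's inequality \cite{Reilly} gives
$\lambda_1\le nH^2$, and \eqref{lap} extends it to the next $n$
eigenvalues. On a round sphere, $\lambda_1=\cdots=\lambda_{n+1}=nH^2$.

We say that $\Sigma$ is invariant under a group $\Gamma\subset O(n+1)$ if
for each $\gamma\in\Gamma$ there is a diffeomorphism $\widehat\gamma$ of
$\Sigma$ with $x\circ\widehat\gamma=\gamma x$.

\begin{theorem}\label{symthm}
In the setting of Theorem~\ref{main}, suppose that $\Sigma$ is invariant
under a subgroup of $O(n+1)$ acting irreducibly on $\R^{n+1}$. Then
$$
 \ind(\Sigma)\ge2n+4.
$$
\end{theorem}

These results do not determine the least index of a non-round solution.
We have no example that attains \eqref{gap}, and we have not been able to
remove the symmetry assumption from Theorem~\ref{symthm}.

Let us describe the argument for $H=1$. A first idea is to test $Q$ with
the coordinate functions. Reilly's computation controls the sum of their
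$n+1$ quadratic forms, but a negative sum provides only one negative
direction. To control each coordinate separately, we use the parallel map
$$
 p=x-\nu,
$$
which is constant on a unit sphere. Equation \eqref{cmc} makes every
component of $p$ orthogonal in $L^2$ to every component of $\nu$.
Consequently, $-Q$ is a sum of two squares on the space spanned by the
affine functions and the support function $x\cdot\nu$. This space has
dimension $n+3$, and it contains the test function $1-x\cdot\nu$ of
\cite{BdC84}.

The special conformal vector fields provide $n+1$ further test functions.
Their combinations with the coordinate functions were used by Wang and Xia
\cite{WX19} to classify stable capillary hypersurfaces in a ball. On the
enlarged space, our formula has one additional term, whose sign we do not
know. We can control its trace, and this is sufficient in the presence of
an irreducible symmetry group.

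The rest of the paper has four sections. Section~\ref{ident} collects the
identities for the parallel map, and Section~\ref{decomp} derives the
formula for the second variation. Theorem~\ref{main} is proved in
Section~\ref{lower} and Theorem~\ref{symthm} in Section~\ref{symm}.

\section{The parallel map and integral identities}\label{ident}

In this section we compute the action of $L$ on our test functions and
prove the orthogonality relations used later.

The index is invariant under dilations, and $\lambda_{n+1}/H^2$ is as well.
We therefore assume from now on that $H=1$. All integrals are taken over
$\Sigma$, which is oriented by $\nu$. We write $v^T$ for the tangential part
of a vector $v$, and we set
$$
 \Ao=A-\operatorname{Id},\qquad a=|\Ao|^2,\qquad
 \zeta=x\cdot\nu,\qquad p=x-\nu.
$$
Then $\tr\Ao=0$ and $L=\Delta+n+a$. For $e\in\R^{n+1}$ we abbreviate
$x_e=x\cdot e$, and similarly $\nu_e$ and $p_e$.

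Since $\tr A$ is constant, the Codazzi equation gives $\diver A=0$. Hence
\begin{equation}\label{basic}
 \Delta x=-n\nu,\qquad \Delta\nu=-(n+a)\nu,\qquad
 dp=-\Ao,\qquad \Delta p=a\nu.
\end{equation}
Because $p^T=x^T$ and $p\cdot\nu=\zeta-1$, it follows that
\begin{equation}\label{squares}
 \begin{aligned}
 \nabla\frac{|x|^2}{2}&=x^T,&\qquad \Delta\frac{|x|^2}{2}&=n(1-\zeta),\\
 \nabla\frac{|p|^2}{2}&=-\Ao x^T,&\qquad \Delta\frac{|p|^2}{2}&=a\zeta.
 \end{aligned}
\end{equation}

We also use the vector fields
$$
 Y_e(x)=x_e\,x-\frac{|x|^2}{2}\,e,\qquad e\in\R^{n+1}.
$$
They are conformal: the symmetric part of the differential $DY_e$ is
$x_e\operatorname{Id}$.

\begin{lemma}\label{jacobi}
For every $e\in\R^{n+1}$ and $c\in\R$,
\begin{equation}\label{Lformulas}
 L(x_e+c)=a(x_e+c)+n(p_e+c),\qquad L\zeta=n,\qquad L(Y_e\cdot\nu)=np_e.
\end{equation}
\end{lemma}

\begin{proof}
The first formula follows from $\Delta x_e=-n\nu_e$. Next, we have
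$\nabla\zeta=Ax^T$ and $\nabla x^T=\operatorname{Id}-\zeta A$. Since
$\diver A=0$, this yields $\Delta\zeta=n-|A|^2\zeta$, which is the second
formula.

For the last one, write $Y_e\cdot\nu=x_e\zeta-|x|^2\nu_e/2$. We have
$\nabla\nu_e=Ae^T$ and $L\nu_e=0$, so the product rule gives
\begin{align*}
 L(x_e\zeta)&=nx_e-n\zeta\nu_e+2\langle Ax^T,e^T\rangle,\\
 L\Bigl(\frac{|x|^2}{2}\nu_e\Bigr)&=n(1-\zeta)\nu_e+2\langle Ax^T,e^T\rangle.
\end{align*}
The difference is $n(x_e-\nu_e)$.
\end{proof}

The next lemma is the point where we obtain information in each direction
separately.

\begin{lemma}\label{orth}
For all $b,e\in\R^{n+1}$ and $c\in\R$,
\begin{equation}\label{orthid}
 \int(p_b+c)\,\nu_e=0.
\end{equation}
\end{lemma}

\begin{proof}
Integration of $\Delta x=-n\nu$ shows that $\int\nu_e=0$. It remains to
treat $p_b$.

Let $B$ be a matrix of trace zero. The vector field $Bx$ is divergence
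free, so its contraction with the volume form of $\R^{n+1}$ is a closed,
and hence exact, $n$-form. We pull this form back to $\Sigma$ and apply
Stokes' theorem to obtain $\int Bx\cdot\nu=0$. This step does not require
$x$ to be an embedding. Since $B$ is arbitrary, there is a number $V$ such
that
\begin{equation}\label{vol}
 \int x_b\,\nu_e=V\,b\cdot e.
\end{equation}
We now multiply $\Delta x_e=-n\nu_e$ by $x_b$ and integrate by parts:
\begin{equation}\label{stress}
 \int(b\cdot e-\nu_b\nu_e)=\int\langle\nabla x_b,\nabla x_e\rangle
 =nV\,b\cdot e.
\end{equation}
The trace of this identity is $|\Sigma|=(n+1)V$. Substituting it into
\eqref{stress}, we find
$$
 \int\nu_b\,\nu_e=V\,b\cdot e.
$$
Subtracting this from \eqref{vol} proves the lemma.
\end{proof}

To treat the conformal fields, we introduce
$$
 \varphi_0=1-\zeta,\qquad \psi_e=x_e-Y_e\cdot\nu.
$$
By Lemma~\ref{jacobi}, they satisfy
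\begin{equation}\label{Lphi}
 L\varphi_0=a,\qquad L\psi_e=ax_e.
\end{equation}
The first two identities below are the Minkowski formulas that appear in
\cite{BdC84} and \cite{WX19}.

\begin{lemma}\label{mink}
For every $e\in\R^{n+1}$,
$$
 \int\varphi_0=0,\qquad\int\psi_e=0,\qquad\int p_e\,\varphi_0=0.
$$
\end{lemma}

\begin{proof}
The first two follow from $\diver x^T=n\varphi_0$ and
$\diver Y_e^T=n\psi_e$. For the third, we use the self-adjointness of $L$,
together with \eqref{Lformulas}, \eqref{Lphi} and \eqref{basic}:
$$
 n\int p_e\,\varphi_0=\int\varphi_0\,L(Y_e\cdot\nu)
 =\int a\,Y_e\cdot\nu=\int Y_e\cdot\Delta p.
$$
In a local orthonormal frame $\tau_1,\ldots,\tau_n$, integration by parts
turns the last integral into
$$
 \int\sum_{i=1}^n\langle DY_e(\tau_i),\Ao\tau_i\rangle=\int x_e\tr\Ao=0.
$$
Only the symmetric part of $DY_e$ contributes, because $\Ao$ is symmetric.
\end{proof}

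\section{A decomposition of the second variation}\label{decomp}

We now evaluate $Q$ on a family with $2n+4$ parameters. For
$b,e\in\R^{n+1}$ and $c,\kappa\in\R$, put
\begin{equation}\label{family}
 f=x_b+c-(Y_e+\kappa x)\cdot\nu.
\end{equation}
We also define a quadratic form on $\R^{n+1}$ by
$$
 T(e)=\int a\,x_e\,(Y_e\cdot\nu).
$$

\begin{proposition}\label{formula}
The function \eqref{family} satisfies
\begin{equation}\label{Qformula}
 Q(f)=-\int a\,(x_b+c)^2-n\int(p_{b-e}+c-\kappa)^2+T(e).
\end{equation}
\end{proposition}

\begin{proof}
We use the abbreviations
$$
 t=x_b+c,\qquad w=(Y_e+\kappa x)\cdot\nu,\qquad
 G_1=p_b+c,\qquad G_2=p_e+\kappa,\qquad \varphi=\psi_e+\kappa\varphi_0.
$$
Then $f=t-w$, and the definitions give
\begin{equation}\label{split}
 t=G_1+\nu_b,\qquad w=G_2+\nu_e-\varphi.
\end{equation}
By Lemma~\ref{jacobi},
$$
 Lt=at+nG_1,\qquad Lw=nG_2.
$$
Lemma~\ref{orth} says that $G_1$ and $G_2$ are orthogonal to $\nu_b$ and
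$\nu_e$. Together with \eqref{split}, this yields
\begin{align*}
 \int tLt&=\int at^2+n\int G_1^2,\\
 \int tLw&=n\int G_1G_2,\\
 \int wLw&=n\int G_2^2-n\int G_2\varphi.
\end{align*}
Since $L$ is self-adjoint, we conclude that
$$
 Q(f)=-\int at^2-n\int(G_1-G_2)^2+n\int G_2\varphi.
$$
By Lemma~\ref{mink}, the last term equals $n\int p_e\psi_e$. Finally,
\eqref{Lformulas} and \eqref{Lphi} give
$$
 n\int p_e\psi_e=\int\psi_e\,L(Y_e\cdot\nu)
 =\int(Y_e\cdot\nu)\,L\psi_e=T(e).
$$
This proves \eqref{Qformula}.
\end{proof}

\section{Lower bound of the Morse index}\label{lower}

In this section we apply Proposition~\ref{formula} with $e=0$. Both
remaining terms are then nonpositive, and we only have to exclude equality.

A closed connected totally umbilical hypersurface of $\R^{n+1}$ is a
covering of a round sphere. Since $n\ge2$, the covering is trivial.
Therefore, if $\Sigma$ is not a round sphere, the open set
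$$
 U=\{a>0\}
$$
is nonempty.

\begin{lemma}\label{strict}
Suppose that $\Sigma$ is not a round sphere, and let $(b,c)\ne(0,0)$. Then
$$
 \int a\,(x_b+c)^2>0,\qquad\int(p_b+c)^2>0,\qquad\int a\,|x^T|^2>0.
$$
\end{lemma}

\begin{proof}
The first two inequalities are clear if $b=0$, so we assume $b\ne0$.
The function $x_b$ is not constant on any nonempty open set. Indeed, the
image of such a set would lie in a hyperplane and have mean curvature zero.
In particular $x_b+c$ does not vanish identically on $U$, which proves the
first inequality.

Suppose that $p_b+c\equiv0$. Then $a\nu_b=\Delta p_b=0$, so $\nu_b=0$ on
$U$. It follows that $x_b+c=p_b+c+\nu_b=0$ on $U$, which we have just
excluded.

Finally, if $x^T=0$ on $U$, then $|x|$ is locally constant there. Each
component of $U$ is then mapped into a round sphere, so $a=0$ on $U$.
This contradicts the definition of $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
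For $f=x_b+c-\kappa\zeta$, Proposition~\ref{formula} reads
\begin{equation}\label{twosq}
 Q(f)=-\int a\,(x_b+c)^2-n\int(p_b+c-\kappa)^2.
\end{equation}
If $(b,c)\ne(0,0)$, the first term is negative by Lemma~\ref{strict}.
If $(b,c)=(0,0)$ and $\kappa\ne0$, the second term equals
$-n\kappa^2|\Sigma|<0$. Thus $Q(f)<0$ whenever $(b,c,\kappa)\ne0$.
In particular, the linear map $(b,c,\kappa)\mapsto f$ is injective, and $Q$
is negative definite on a space of dimension $n+3$. Together with
\eqref{weak}, this proves \eqref{gap}.

Now take $\kappa=0$ in \eqref{twosq} and add $\int af^2$ to both sides.
For $f=x_b+c$ with $(b,c)\ne(0,0)$, Lemma~\ref{strict} gives
$$
 \int\left(|\nabla f|^2-nf^2\right)=-n\int(p_b+c)^2<0.
$$
These functions form a space of dimension $n+2$. By the min-max principle,
$\lambda_{n+1}<n$, which is \eqref{lap}.
\end{proof}

\section{Conformal variations and symmetric hypersurfaces}\label{symm}

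We turn to the full family \eqref{family}. Set
$$
 S=\int a\,|x|^2,\qquad P=n\int|p|^2,\qquad
 \Theta=\sum_{i=1}^{n+1}T(e_i),
$$
where $e_1,\ldots,e_{n+1}$ is an orthonormal basis of $\R^{n+1}$.
The following lemma gives three expressions for $\Theta$. It needs no
symmetry.

\begin{lemma}\label{trace}
We have
\begin{align}
 \Theta&=\int\langle\Ao x^T,x^T\rangle,\label{th1}\\
 S-\Theta&=\int\left(a\,|x^T|^2+|\Ao x^T|^2\right),\label{th2}\\
 P-\Theta&=(n+1)\int|x^T|^2.\label{th3}
\end{align}
If $\Sigma$ is not a round sphere, then
\begin{equation}\label{definite}
 S-\Theta>0,\qquad P-\Theta>0,\qquad\Theta^2<(S-\Theta)(P-\Theta).
\end{equation}
\end{lemma}

\begin{proof}
Let $u=|x|^2/2$ and $v=|p|^2/2$, so that $u-v=\zeta-1/2$.
Since $\sum_ix_{e_i}Y_{e_i}=ux$, the identities \eqref{squares} imply
$$
 \Theta=\int a\zeta u=\int u\,\Delta v
 =-\int\langle\nabla u,\nabla v\rangle
 =\int\langle\Ao x^T,x^T\rangle.
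$$
This is \eqref{th1}. Replacing $u$ by $v+\zeta-1/2$ and using
$\int\Delta v=0$, we get
$$
 \Theta=\int v\,\Delta v+\int\zeta\,\Delta v
 =-\int|\Ao x^T|^2+\int a\zeta^2.
$$
As $|x|^2=|x^T|^2+\zeta^2$, this proves \eqref{th2}. In the same way,
$$
 \Theta=\int v\,\Delta u=\int u\,\Delta u+\int(1-\zeta)\,\Delta u
 =-\int|x^T|^2+n\int(1-\zeta)^2.
$$
Combined with $|p|^2=|x^T|^2+(1-\zeta)^2$, this proves \eqref{th3}.

If $\Sigma$ is not round, the third inequality in Lemma~\ref{strict} shows
that the right-hand sides of \eqref{th2} and \eqref{th3} are positive.
The Cauchy--Schwarz inequality then yields
$$
 \Theta^2\le\int|\Ao x^T|^2\int|x^T|^2
 \le\frac{(S-\Theta)(P-\Theta)}{n+1},
$$
and \eqref{definite} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{symthm}]
Let $\Gamma$ be the group in the statement, and let $\gamma\in\Gamma$.
The diffeomorphism $\widehat\gamma$ is an isometry of the induced metric.
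Since $\nu=-\Delta x/n$, we have
$$
 \nu\circ\widehat\gamma=\gamma\nu,\qquad
 p\circ\widehat\gamma=\gamma p,\qquad a\circ\widehat\gamma=a.
$$
The vectors $\int ax$ and $\int p$ are therefore fixed by $\Gamma$, and
they vanish by irreducibility. The three quadratic forms
$$
 e\longmapsto\int a\,x_e^2,\qquad e\longmapsto n\int p_e^2,\qquad
 e\longmapsto T(e)
$$
are invariant under $\Gamma$, and so are their eigenspaces. Hence each of
them is a multiple of $|e|^2$. Their traces are $S$, $P$ and $\Theta$,
respectively.

Let $f$ be given by \eqref{family}, and put $b'=b-e$ and $c'=c-\kappa$.
Proposition~\ref{formula} becomes
\begin{align*}
 -Q(f)&=c^2\int a+n(c')^2|\Sigma|
   +\frac{S|b|^2+P|b'|^2-\Theta|b-b'|^2}{n+1}\\
 &=c^2\int a+n(c')^2|\Sigma|
   +\frac{(S-\Theta)|b|^2+2\Theta\,b\cdot b'+(P-\Theta)|b'|^2}{n+1}.
\end{align*}
By \eqref{definite}, the right-hand side is positive definite in
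$(b,b',c,c')$. These variables are related to $(b,e,c,\kappa)$ by an
invertible linear map. Consequently the functions \eqref{family} form a
space of dimension $2n+4$ on which $Q$ is negative definite.
\end{proof}

\end{document}
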